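\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}

\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Ohat}{\widehat{\Omega}}
\newcommand{\Bhat}{\widehat{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dir}{\mathcal{D}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Intrinsic circle domains of arbitrary connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crane showed that Riemann surfaces of finite genus have canonical models as intrinsic circle domains when they are finitely connected, or countably connected and uniformly separated. We determine, up to an absolute bi-Lipschitz constant, the welding that attaches an intrinsic disc. This gives a necessary and sufficient condition for the model to exist, in any connectivity. It also lets us replace uniform separation by the divergence of an integral of $\epsilon/\log(e/\epsilon)$, where $\epsilon$ measures separation, and we prove that this weight is optimal. Finally we extend the definition to admit non-isolated discs. Existence and uniqueness then hold for every surface of finite genus with countably many ends, and existence for any number of ends follows from the recently announced solution of Koebe's conjecture.
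\end{abstract}

\maketitle

\section{Introduction}

A \emph{closed geometric disc} in a Riemann surface is a closed ball for the complete conformal metric of constant curvature, of positive radius less than the injectivity radius at its center. A domain in a compact Riemann surface $S$ is a \emph{circle domain} if its complementary components are points and closed geometric discs of $S$. Koebe's uniformization by circle domains was carried to countable connectivity by He and Schramm.

\begin{letteredtheorem}{\cite[Theorems 0.1 and 0.2]{HS}}\label{T: HS}
Every Riemann surface of finite genus with at most countably many ends is conformally equivalent to a circle domain in a compact Riemann surface. Any conformal homeomorphism between two such circle domains extends to a conformal isomorphism of the compact surfaces.
\end{letteredtheorem}

Throughout, a domain $\Omega$ in a compact surface is assumed to have the same genus as that surface, so that its complementary components correspond to its ends. Following Crane \cite{Cr}, we call $\Omega$ an \emph{intrinsic circle domain} if each complementary component $B$ that is not a point is isolated and is a closed geometric disc of the Riemann surface $\Omega\cup B$. An \emph{intrinsic model} of a Riemann surface is a conformal homeomorphism onto such a domain. Uniqueness is always meant up to conformal isomorphism of the ambient surfaces.

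For an isolated component $B$, let $\epsilon(B)$ be the supremum of the moduli of the ring domains in $\Omega$ whose core curve bounds a disc containing $B$ and no other complementary component. The annulus $\{1<|z|<r\}$ has modulus $(\log r)/2\pi$.

\begin{letteredtheorem}{\cite[\S\S1 and 5]{Cr}}\label{T: Crane}
A Riemann surface of finite genus and finite connectivity has a unique intrinsic model. So does a countably connected domain in a compact Riemann surface that is uniformly separated, in the sense that its non-isolated complementary components are points and $\inf_B\epsilon(B)>0$.
\end{letteredtheorem}

Crane suggested at the end of \cite[\S5]{Cr} that uniform separation could be weakened, and we know of no later work on this question. One would like to drop the condition on $\epsilon(B)$ altogether. That turns out to be impossible, and our first theorem says how much of it must be kept.

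Given a non-isolated point component $p$, fix a local coordinate $z$ vanishing at $p$. Let $\epsilon_p(t)$ be the infimum of $1$ and the numbers $\epsilon(B)$ for the isolated components $B$ that meet the circle $|z|=t$. Put
\[ \Phi_0(\epsilon)=\frac{\epsilon}{\log(e/\epsilon)}\,,\qquad \Phi_0(0)=0\,. \]

\begin{theorem}\label{T: main}
\textup{(a)} Let $\Omega$ be a domain of any connectivity in a compact Riemann surface. Suppose that each non-isolated complementary component is a point $p$ at which
\begin{equation}\label{E: condition}
\int_0 \Phi_0(\epsilon_p(t))\,\frac{dt}{t}=\infty\,.
\end{equation}
Then $\Omega$ has an intrinsic model, which is unique if $\Omega$ is countably connected.

\textup{(b)} Part \textup{(a)} becomes false if $\Phi_0$ is replaced by any non-decreasing function $\Phi:[0,1]\to[0,\infty)$ such that $\Phi/\Phi_0$ is unbounded on $(0,1]$. It then fails for a circle domain in $\Chat$ with just one non-isolated complementary component.
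\end{theorem}

\begin{corollary}\label{C: power}
The condition $\epsilon_p(t)\ge c_p(\log 1/t)^{-a}$, for some $c_p>0$ and all small $t$, can replace \eqref{E: condition} if and only if $a\le 1$.
\end{corollary}

Uniqueness does not extend to uncountable connectivity. The complement of a Cantor set of positive area is an intrinsic circle domain, and it can be deformed by a Beltrami coefficient supported on the Cantor set.

Behind Theorem~\ref{T: main} is an exact criterion in terms of the hyperbolic metric of $\Omega$. Each isolated end is either a puncture or a \emph{funnel}, that is, a ring domain cut off by a simple closed geodesic $\alpha$. From each point of $\alpha$ draw the perpendicular geodesic ray pointing away from the funnel. Let $X\subset\alpha$ be the set of points whose ray never returns to $\alpha$. Let $\tau(x)$ be the distance along $\alpha$ from $x$ to $X$, and set
\[ w(x)=(1+\tau(x))^{-2}\,. \]
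Identify the ideal boundary circle of the funnel with $\alpha$ by orthogonal projection. Weld a unit disc to it, so that arc length on the unit circle is proportional to $w(x)\,dx$. Doing this at every funnel, and filling in the punctures, produces a Riemann surface $\Omega^\sharp$.

\begin{theorem}\label{T: criterion}
Let $\Omega$ have finite genus and infinitely many ends. Then $\Omega$ has an intrinsic model if and only if $\Omega^\sharp$ embeds conformally in a compact Riemann surface with totally disconnected complement. If $\Omega$ has countably many ends, this holds if and only if $\Omega^\sharp$ is parabolic, that is, has no Green's function.
\end{theorem}

To obtain a theorem for all surfaces one must therefore admit non-isolated discs $B$, for which $\Omega\cup B$ is not a surface. We use the Cantor--Bendixson rank in the space of ends. Isolated components have rank $0$, those isolated among the remaining ones have rank $1$, and so on through the countable ordinals. If $B$ has a rank, let $\Omega_B$ be the union of $\Omega$, $B$ and all components of smaller rank; this is a domain. Components without a rank occur only in uncountable connectivity, and for these we let $\Omega_B$ be the whole compact surface. Call $\Omega$ a \emph{stratified} intrinsic circle domain if every complementary component $B$ is a point or a closed geometric disc of $\Omega_B$. Every intrinsic circle domain has this property, and in finite connectivity the two notions agree.

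In uncountable connectivity we need Koebe's conjecture, a proof of which was announced in a recent preprint. Only the last sentence of Theorem~\ref{T: stratified} depends on it.

\begin{letteredtheorem}{\cite{O}}\label{T: Koebe}
Every domain in $\Chat$ is conformally equivalent to a circle domain.
\end{letteredtheorem}

\begin{theorem}\label{T: stratified}
Every Riemann surface of finite genus with at most countably many ends has a unique model as a stratified intrinsic circle domain in a compact Riemann surface. Granting Theorem~\ref{T: Koebe}, such a model exists for every Riemann surface of finite genus.
\end{theorem}

For ordinary circle domains, the question of when point components remain points has been studied by means of Schramm's transboundary extremal length; see \cite{S}, and \cite{LR} for recent results. The answer for intrinsic models is different, since the domains in Theorem~\ref{T: main}(b) are already circle domains. The form of \eqref{E: condition} is that of Lehto's condition for the degenerate Beltrami equation \cite[Chapter~20]{AIM}. Induction on the rank of an end goes back in this subject to \cite{HS}.

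Section~\ref{S: filling} recalls Crane's construction at a single end. Section~\ref{S: lemma} contains the welding estimate and the proof of Theorem~\ref{T: criterion}. We prove the uniqueness statements in \S\ref{S: uniqueness} and existence in Theorem~\ref{T: main}(a) in \S\ref{S: existence}. The counterexamples are built in \S\ref{S: examples}, and \S\ref{S: stratified} completes the proof of Theorem~\ref{T: stratified}.

The symbols $\lesssim$, $\asymp$ and $O(1)$ involve absolute constants only, and $\Dir(u;U)$ is the Dirichlet integral of $u$ over $U$. The classical results of Koebe, Schottky, Douglas and Teichm\"uller that we use can be found in \cite{A}.

\section{Filling the isolated ends}\label{S: filling}

All surfaces below have finite genus, so each isolated end has a ring domain as a neighborhood. To \emph{fill} the end is to add a point or a closed Jordan region that turns this ring into an open disc. The next lemma and its proof are due to Crane \cite[\S\S3--5]{Cr}.

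\begin{lemma}\label{L: one end}
Each isolated end of $\Omega$ can be filled by a set $\Bhat$ that is a point or a closed geometric disc of $\Omega\cup\Bhat$. The identity of $\Omega$ extends to a conformal isomorphism between any two such fillings.
\end{lemma}

\begin{proof}
This is elementary if the end is a puncture, or if $\Omega$ is a disc or a ring domain. Otherwise fill the end with any disc, and let $\widetilde\Omega$ be the preimage of $\Omega$ in the universal cover of the result. This covering of $\Omega$ belongs to the normal closure of a loop around the end, so it does not depend on the filling. It is planar and has countably many ends, exactly one of which is not isolated.

By Theorem~\ref{T: HS} we may realize $\widetilde\Omega$ as a circle domain on which the deck group $\Gamma$ acts by M\"obius maps. Adding the isolated complementary discs gives a round disc or a plane $\mathcal U$. The group $\Gamma$ is discrete, acts freely on $\widetilde\Omega$ and permutes the added discs freely. Hence $\mathcal U/\Gamma$ is a filling of the required kind.

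Two such fillings give two realizations of $\widetilde\Omega$ as a circle domain. The equivariant conformal map between them is M\"obius, by Theorem~\ref{T: HS}, and it descends to the quotients.
\end{proof}

Let $\Ohat$ be the surface obtained by gluing the fillings of all the isolated ends together along $\Omega$. Its ends are the non-isolated ends of $\Omega$.

\begin{lemma}\label{L: reduction}
The surface $\Omega$ has an intrinsic model if and only if $\Ohat$ embeds conformally in a compact Riemann surface with totally disconnected complement. If the set of ends of $\Omega$ is countably infinite, this holds if and only if $\Ohat$ is parabolic.
\end{lemma}

\begin{proof}
Such an embedding restricts to an intrinsic model. Conversely, Lemma~\ref{L: one end} identifies $\Ohat$ with the union of any intrinsic model and its isolated complementary components, and the remaining components are points.

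In the countable case, a totally disconnected complement is a countable compact set, so it is polar and $\Ohat$ is parabolic. If $\Ohat$ is parabolic, then the circle domain given for it by Theorem~\ref{T: HS} has no complementary discs.
\end{proof}

\section{A geometric lemma}\label{S: lemma}

Write $\Sigma=\{0<\im z<\pi\}$ and $Q_T=\{z\in\overline\Sigma: |\re z|<T\}$. We begin with an observation about long rectangles.

\begin{lemma}\label{L: rectangle}
There is an absolute constant $c_0$ with the following property. Let $\phi:Q_T\to\overline\Sigma$ be continuous, holomorphic in the interior, and map each horizontal side into the line containing it. Then $\phi(Q_T)\supset\phi(0)+Q_{T/2-c_0}$.
\end{lemma}

\begin{proof}
We may assume $T\ge1$. The function $\phi(z)-z$ is real on both horizontal sides. By repeated reflection it extends to the strip $|\re z|<T$, with imaginary part bounded by $\pi$. Thus $|\phi'-1|\lesssim 1/T$ for $|\re z|\le T/2$, and $\phi(z)=\phi(0)+z+O(1)$ on $\overline{Q_{T/2}}$. Now apply the argument principle in the interior, and the intermediate value theorem on the horizontal sides.
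\end{proof}

Let $\Omega$ have non-abelian fundamental group. Let $E$ be a funnel, bounded by a geodesic $\alpha$ of length $\ell$ and filled by the disc $\Bhat$ of Lemma~\ref{L: one end}. Take $\Sigma$, with the metric $|dz|/\sin(\im z)$, as the universal cover of $\Omega$, in such a way that
\[ E=\{0<\im z<\pi/2\}/\ell\mathbb{Z}\,. \]
Then $x=\re z$ is arc length on $\alpha$, and vertical segments are geodesics perpendicular to $\alpha$.

The other lifts of $E$ are hyperbolic half-planes resting on disjoint bounded open intervals of the line $\R+i\pi$. Intervals of this kind appear in Basmajian's identity \cite{B}. A point $x$ belongs to $X$ exactly when $x+i\pi$ lies in none of them. So $X$ is closed and non-empty, and $\tau\le\ell/2$. The union $\Sigma^*$ of $\Sigma$, $\R$ and these intervals is the universal cover of the bordered surface $\Omega\cup\partial\Bhat$.

Normalize the universal cover of $\Omega\cup\Bhat$ as $\mathcal U=\{|\zeta|<1/\rho\}$, where $0\le\rho<1$, so that $C=\overline\D$ is a lift of $\Bhat$. Let $V$ and $V^*$ be the preimages in $\mathcal U$ of $\Omega$ and $\Omega\cup\partial\Bhat$. There is a covering map $g:\Sigma^*\to V^*$ with
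\[ g(x)=e^{-i\theta(x)}\quad(x\in\R),\qquad \theta(x+\ell)=\theta(x)+2\pi\,. \]
The increasing function $\theta$ is the welding that attaches $\Bhat$ to $\Omega$.

\begin{lemma}\label{L: welding}
For all $x\in\R$ we have $\displaystyle \theta'(x)\asymp w(x)\Big/\int_0^\ell w$.
\end{lemma}

\begin{proof}
Suppose first that $\ell\le1$. After reflection, $\log g$ is univalent on the strip $|\im z|<\pi/2$. The Koebe distortion theorem gives $\theta'\asymp1/\ell$, as in \cite[\S2]{Cr}. Since $w\asymp1$, this is the claim.

Now let $\ell>1$, and fix $x$. Put $s=1-\rho$, so that $\mathcal U$ contains the open $s$-neighborhood of $C$. Let $d$ be the smaller of $s$ and the Euclidean distance from $g(x)$ to the other lifts of $\Bhat$, and put $q=\sqrt{s/d}\ge1$. We will show that
\begin{equation}\label{E: two claims}
\theta'(x)\asymp d\qquad\text{and}\qquad 1+\tau(x)\asymp q\,.
\end{equation}
These give $\theta'\asymp sw$, and the lemma follows because $\int_0^\ell\theta'=2\pi$.

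After a rotation, any other lift $C'$ has a diameter $[a,b]$ with $1<a<b<1/\rho$. It is congruent to $C$ in the geometry of $\mathcal U$, so $(b-a)/(1-\rho^2ab)=2/(1+\rho^2)$. Equivalently,
\[ b-a=\frac{2(1-\rho^2a^2)}{1+\rho^2+2\rho^2a}\,. \]
If $a\le1+s/2$ then $1-\rho a\ge s/2$. Therefore
\begin{equation}\label{E: neighbors}
\text{every lift within distance $s/2$ of $C$ has diameter at least $s/4$.}
\end{equation}

\emph{Step 1: $\theta'(x)\asymp d$.} The set $N=\{|\zeta-g(x)|<d,\ |\zeta|\ge1\}$ is simply connected and lies in $V^*$. The branch $\psi$ of $g^{-1}$ on $N$ with $\psi(g(x))=x$ maps $N\cap\partial C$ into $\R$. By reflection it maps the disc of radius $d/2$ about $g(x)$ into the strip $|\im z|<\pi$. The Schwarz lemma gives $\theta'(x)\gtrsim d$.

Let $V^d$ be the union of $V$, $\partial C$ and the reflection of $V$ in $\partial C$. It omits $\infty$. We claim that it also omits two points at distance $\asymp d$ from each other and $\lesssim d$ from $g(x)$. If $d<s/2$, take them in the nearest other lift, using \eqref{E: neighbors}. If $d\ge s/2$ and $s\le1/2$, take them outside $\mathcal U$. In the remaining case $d\asymp1$, and we take $0$ and a point of $\{1<|\zeta|<e^{2\pi^2}\}\setminus V$. Such a point exists, since otherwise the Schwarz--Pick lemma would give $\ell\le1$.

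By Schottky's theorem and the Schwarz lemma, any holomorphic map $h:\{|z-x|<r\}\to V^d$ with $h(x)=g(x)$ therefore satisfies
\begin{equation}\label{E: Schottky}
|h(z)-g(x)|\lesssim d\,|z-x|/r\qquad(|z-x|\le r/2)\,.
\end{equation}
Taking for $h$ the extension of $g$ by reflection, with $r=\pi$, we get $\theta'(x)\lesssim d$.

\emph{Step 2: the ring between two lifts.} Let $C'\ne C$ be a lift, positioned as above. Let $P$ be a holomorphic universal covering of the closed ring between $C$ and $C'$ in $\Chat$ by $\overline\Sigma$, with $P(\R)=\partial C$.

The spherical rotation $M(\zeta)=i(\zeta-1)/(\zeta+1)$ takes the exterior of $C$ to the upper half-plane, and $\infty$ to $i$. It takes $C'$ to the disc with diameter $[ia_*,ib_*]$, where
\[ a_*=\frac{a-1}{a+1}\,,\qquad b_*=\frac{b-1}{b+1}<s\,. \]
Put $k=\sqrt{a_*b_*}$. The map $\eta\mapsto(\eta-ik)/(\eta+ik)$ makes the image ring concentric, with logarithmic width $2\artanh\sqrt{a_*/b_*}$. In particular $M\circ P$ sends vertical segments into hyperbolic geodesic rays of the upper half-plane issuing from $ik$.

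If $\xi\in\R$ and $t=M(P(\xi))$, then the horizontal distance from $\xi$ to the set $P^{-1}(\infty)$ is accordingly
\[ L(t)=\frac{\pi\arctan(k/|t|)}{\artanh\sqrt{a_*/b_*}}\lesssim\frac{b_*}{\sqrt{k^2+t^2}}\,. \]
The two sides are comparable when $a_*\le b_*/2$. Let $\delta\ge a_*$ be the Euclidean distance from $t$ to $M(C')$. The power of $t$ with respect to this disc is $k^2+t^2=\delta(\delta+b_*-a_*)$. Hence
\begin{equation}\label{E: L}
L(t)\lesssim\sqrt{b_*/\delta}\,,\qquad\text{and}\qquad L(t)\asymp\sqrt{b_*/\delta}\quad\text{if }\delta\le b_*/2\,.
\end{equation}
From now on choose $\xi$ with $P(\xi)=g(x)$. Since $M$ preserves chordal distance, $\delta\gtrsim d$, and so $L(t)\lesssim q$.

\emph{Step 3: $\tau(x)\lesssim q$.} We may assume that $T=\tau(x)$ is large. The rectangle $x+Q_T$ lies in $\Sigma^*$, and $g$ maps its top side into the boundary of a single lift $C'$.

Suppose that $C'=C$. Repeated reflection then extends $g$ to a map of the strip $|\re z-x|<T$ into $V^d$. By \eqref{E: Schottky} with $r=T$, the image of the segment $[x,x+i\pi]$ lies in $N$. Uniqueness of path lifting gives $x+i\pi=\psi(g(x+i\pi))\in\R$, which is absurd.

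So $C'\ne C$, and we can write $g(x+z)=P(\phi(z))$ on $Q_T$, with $\phi(0)=\xi$. Since $g$ omits $\infty$, Lemma~\ref{L: rectangle} gives $T/2-c_0\le L(t)\lesssim q$.

\emph{Step 4: $q\lesssim1+\tau(x)$.} We may assume that $q$ is large. Let $C'\neq C$ be a lift at distance $d$ from $g(x)$. Then $b_*\ge s/9$ by \eqref{E: neighbors}, and $\delta\le2d$ because $|M'|\le2$ on the right half-plane. Thus $L(t)\gtrsim q$ by \eqref{E: L}, and $k^2+t^2\le4s^2/q^2$.

Let $t_1=s/1000$, and let $H$ be the closed upper half-disc of radius $t_1$ about $0$. It contains $ik$. Its preimage under $M$ lies in the disc $|\zeta-1|\le3t_1$, which is contained in $\mathcal U$ and meets both $C$ and $C'$. Three disjoint discs of diameter at least $s/4$ cannot all meet so small a disc. By \eqref{E: neighbors}, it therefore meets no third lift.

Since $H$ is hyperbolically convex, $P$ maps into $V^*$ every vertical segment whose foot is sent by $M\circ P$ into $[-t_1,t_1]$. The function $L(t)$ decreases with $|t|$, and $L(t_1)\lesssim b_*/t_1\lesssim1$. So $P(\xi+Q_T)\subset V^*$ for $T=L(t)-L(t_1)\gtrsim q$.

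Write $P(\xi+z)=g(\phi(z))$, where $\phi:Q_T\to\Sigma^*$ and $\phi(0)=x$. The top side of $Q_T$ goes into one of the intervals of $\Sigma^*$ on $\R+i\pi$. Lemma~\ref{L: rectangle} now gives $\tau(x)\ge T/2-c_0$, which completes the proof of \eqref{E: two claims}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: criterion}]
By Lemma~\ref{L: welding}, the weldings that define $\Ohat$ and $\Omega^\sharp$ differ at each funnel by a bi-Lipschitz map of the unit circle, with an absolute constant. Extending these maps radially, we extend the identity of $\Omega$ to a quasiconformal homeomorphism $\Ohat\to\Omega^\sharp$.

Both conditions in Lemma~\ref{L: reduction} are quasiconformally invariant. For parabolicity this is classical. For the other condition, extend the Beltrami coefficient by zero to the compact surface and solve the Beltrami equation there.
\end{proof}

\section{Uniqueness}\label{S: uniqueness}

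Let $f:\Omega\to\Omega'$ be a conformal homeomorphism between stratified intrinsic circle domains with at most countably many ends, in compact surfaces $S$ and $S'$. For an ordinal $\beta$, let $\Omega_\beta$ be the union of $\Omega$ and its complementary components of rank less than $\beta$, and define $\Omega'_\beta$ likewise.

The isolated complementary components of $\Omega_\beta$ are those of rank $\beta$, and by definition they fill their ends as in Lemma~\ref{L: one end}. So a conformal homeomorphism $\Omega_\beta\to\Omega'_\beta$ extends to one from $\Omega_{\beta+1}$ to $\Omega'_{\beta+1}$. At limit ordinals we take the union of the earlier extensions. In a countable compact metric space every point has a rank, so the process ends with an isomorphism $S\to S'$. This proves the uniqueness assertions of Theorems~\ref{T: main} and~\ref{T: stratified}.

\section{Existence}\label{S: existence}

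Put $K(\ell)=(1+\ell)\log(e+\ell)$. In the notation of \S\ref{S: lemma}, this bounds the cost of carrying a function across an intrinsic disc.

\begin{lemma}\label{L: extension}
Let $u$ be locally Lipschitz on $E$, with finite Dirichlet integral. There is a continuous Sobolev function $\tilde u$ on $E\cup\Bhat$ that equals $u$ where $\pi/4<\im z<\pi/2$ and satisfies $\Dir(\tilde u;E\cup\Bhat)\lesssim K(\ell)\,\Dir(u;E)$.
\end{lemma}

\begin{proof}
Choose $y\in(\pi/8,\pi/4)$ so that $\varphi(x)=u(x+iy)$ has $\int_0^\ell|\varphi'|^2\lesssim\Dir(u;E)$. Let $\tilde u=u$ above height $y$ and $\tilde u(z)=\varphi(\re z)$ below it. Then $\Dir(\tilde u;E)\lesssim\Dir(u;E)$.

Extend $\tilde u$ harmonically to $\Bhat$. Expanding in Fourier series in the variable $\theta$, and using $\int_0^\ell\varphi'=0$, we find
\[ \Dir(\tilde u;\Bhat)=\frac1\pi\int_0^\ell\!\!\int_0^\ell\log\frac{2}{|g(x_1)-g(x_2)|}\;\varphi'(x_1)\varphi'(x_2)\,dx_1\,dx_2\,. \]
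Lemma~\ref{L: welding} gives $\theta'\gtrsim\ell^{-1}(1+\ell)^{-2}$. Hence $|g(x_1)-g(x_2)|\gtrsim(1+\ell)^{-2}|x_1-x_2|/\ell$ whenever $|x_1-x_2|\le\ell/2$. The kernel is thus symmetric and non-negative, and its integral in either variable is $\lesssim\ell\log(e+\ell)$. Schur's test finishes the proof.
\end{proof}

Let $\Omega$ be a domain in a compact surface $R$ whose non-isolated complementary components are points. In view of Theorem~\ref{T: Crane} we assume that it is infinitely connected. Each component $B$ other than a point has a funnel $E_B$, bounded by a geodesic of length $\ell_B$, and $D_B=E_B\cup B$ is a Jordan domain. The funnels are disjoint. They are locally finite in $\Omega$, because their lifts are disjoint half-planes. The modulus of $E_B$ and the Schwarz--Pick lemma give
\begin{equation}\label{E: length}
\pi/(2\ell_B)\le\epsilon(B)\le\pi/\ell_B\,.
\end{equation}

At a non-isolated point $p$, let $\omega_B(t)$ be the proportion of the circle $|z|=t$ that lies in $E_B$. Set
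\[ K_p(t)=1+\sum_B K(\ell_B)\,\omega_B(t)\,, \]
where the sum is over the components $B$, other than points, that meet this circle. By \eqref{E: length}, $1/K_p(t)\gtrsim\Phi_0(\epsilon_p(t))$. So Theorem~\ref{T: main}(a) follows from the next, stronger, statement.

\begin{theorem}\label{T: mean}
If $\int_0 dt/(tK_p(t))=\infty$ at every non-isolated point $p$, then $\Omega$ has an intrinsic model.
\end{theorem}

\begin{proof}
We first embed $\Ohat$ in a compact surface. Since $\Omega$ has the genus of $R$, there is a disc $W\subset R$ with analytic boundary that contains $R\setminus\Omega$. Fix $z_0\in W\cap\Omega$, and let $\widehat W=\Ohat\setminus(R\setminus W)$. List the components other than points as $B_1,B_2,\dots$; if the list is finite, the sequences below are eventually constant. Let $W_n$ be the disc obtained from $W$ by replacing $B_j$ with $\Bhat_j$ for $j\le n$, and let $f_n:W_n\to\D$ be a Riemann map with $f_n(z_0)=0$.

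Each compact subset of $\widehat W$ lies in $W_n$ for large $n$. By reflection the $f_n$ extend univalently to a fixed collar of $\partial W$, where they omit $0$ and $\infty$ and so form a normal family. A subsequence therefore converges to a map $f$ with $f(z_0)=0$ and $|f|=1$ on $\partial W$. By Hurwitz's theorem $f$ embeds $\widehat W$ in $\D$. Gluing $\D$ to $\Ohat$ by $f$ gives a compact surface. By Lemma~\ref{L: reduction}, it remains to show that the component of $\D\setminus f(\widehat W)$ corresponding to any non-isolated point $p$ is a point.

Only finitely many $\overline{D_B}$ meet $\partial W$. We may thus fix $t_2$ so small that $W$ contains the disc $|z|\le t_2$, and contains $\overline{D_B}$ whenever $B$ meets this disc. By taking $t_1$ small we can make
\[ \Lambda=\int_{t_1}^{t_2}\frac{dt}{tK_p(t)} \]
as large as we wish. For a Borel set $I\subset[t_1,t_2]$, define a Lipschitz function on $R$ by
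\[ u_I(z)=\frac1\Lambda\int_{I\cap[|z|,t_2]}\frac{dt}{tK_p(t)}\quad\text{for }|z|\le t_2\,,\qquad u_I=0\quad\text{elsewhere.} \]
Let $u=u_{[t_1,t_2]}$. Let $I(B)$ be the set of $t\in[t_1,t_2]$ for which $B$ meets $|z|=t$. Since $B$ is connected, $u-u_{I(B)}$ is constant on $B$.

Define $v_n$ on $W_n$ as follows. For $B=B_1,\dots,B_n$, extend $u-u_{I(B)}$ from $E_B$ to $\Bhat$ by its constant value on $B$, and add the function $\tilde u_{I(B)}$ of Lemma~\ref{L: extension}. Elsewhere let $v_n=u$. This is a continuous Sobolev function of compact support, and
\begin{align*}
\Dir(v_n;W_n)&\lesssim\Dir(u;R)+\sum_BK(\ell_B)\,\Dir(u_{I(B)};E_B)\\
&=\frac{2\pi}{\Lambda^2}\int_{t_1}^{t_2}\frac{dt}{tK_p(t)}=\frac{2\pi}{\Lambda}\,.
\end{align*}

Because $\{p\}$ is a complementary component, it is surrounded by arbitrarily small Jordan curves in $\Omega$. Take one inside $|z|<t_1$. If $I(B)\ne\emptyset$ and $\overline{D_B}$ meets the interior of this curve, then $\overline{D_B}$ meets the curve itself. There are only finitely many such $B$. So a smaller Jordan curve $\gamma\subset\Omega$ around $p$ avoids every $\overline{D_B}$ with $I(B)\neq\emptyset$, and $v_n=1$ on $\gamma$ for all $n$.

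A continuum of diameter $\delta$ in $\D$ has capacity $\gtrsim1/\log(4/\delta)$ relative to $\D$. Hence $\diam f_n(\gamma)\le4e^{-c\Lambda}$ for an absolute $c>0$, and the same bound holds for $f(\gamma)$. The component corresponding to $p$ lies inside $f(\gamma)$. Since $\Lambda$ is arbitrarily large, it is a point.
\end{proof}

Theorem~\ref{T: mean} also gives a condition of the kind proposed in \cite{Cr}, which restricts the measure of the set where the distortion is large. It suffices that
\[ \sum_B e^{cK(\ell_B)}\operatorname{area}(E_B)<\infty \]
for some $c>0$ and some smooth metric on $R$. Indeed, Jensen's inequality then gives $\int_0e^{cK_p(t)}\,t\,dt<\infty$, so $cK_p(t)\le2\log(1/t)$ outside a set of finite logarithmic measure.

\section{Circle domains with no intrinsic model}\label{S: examples}

\begin{lemma}\label{L: example}
There is an absolute constant $T_0$ such that the following holds. Suppose that $T_n\ge T_0$ and $\sum_{n\ge1}1/\log T_n<\infty$. Then there is a circle domain $\Omega\subset\D$ with no intrinsic model, whose only non-isolated complementary component is $\{0\}$, and which has complementary discs $B_n$ with these properties.
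\begin{enumerate}
\item[(i)] $\epsilon(B_n)\ge1/(4T_n)$, and $\epsilon(B)\ge\pi/10$ for all other isolated components $B\subset\D$.
\item[(ii)] There are disjoint annuli $\{r_n<|z|<r_n'\}\subset\Omega\cup B_n$ with $\log(r_n'/r_n)\ge T_n/2$. Moreover $B_{n+1}\subset\{|z|\le e^{-T_n/2}\}$.
\end{enumerate}
\end{lemma}

The disc $B_n$ will lie on both sides of a channel of length about $T_n$ in $\Omega$. In the circle domain this channel produces the annulus in (ii), whereas Lemma~\ref{L: welding} shows that the intrinsic welding gives it bounded weight.

\subsection{A planar graph}

Let $\mathbb T$ be the interval $[-1,1]$ with its endpoints identified. When $\lambda$ is a power of $2$, let $\mathcal P(\lambda)$ be the dyadic partition of $\mathbb T$ obtained by cutting each interval $\pm[j/\lambda,(j+1)/\lambda]$, $0\le j<\lambda$, into $2^j$ equal parts. Let $\lambda_n$ be the largest power of $2$ with $2^{\lambda_n}\le T_n$, so that $\lambda_n\asymp\log T_n$.

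Form a sequence of partitions $\mathcal P_0,\mathcal P_1,\dots$ as follows. List $\mathcal P(\lambda_1)$ twice. Then repeatedly bisect all the longest intervals, until a uniform partition strictly finer than both $\mathcal P(\lambda_1)$ and $\mathcal P(\lambda_2)$ is reached. Pass from there to $\mathcal P(\lambda_2)$ by reversing the corresponding process. List $\mathcal P(\lambda_2)$ a second time, and continue in the same way. Each bisection step halves the mesh, so the meshes $\mu_m$ of the $\mathcal P_m$ satisfy
\begin{equation}\label{E: mesh}
\sum_m\mu_m\lesssim\sum_n1/\lambda_n<\infty\,.
\end{equation}

Make $\mathbb T\times[0,\infty)$ into a plane by attaching a disc, the \emph{cap}, to its boundary. Subdivide the circle $\mathbb T\times\{m\}$ by $\mathcal P_m$, and regard each interval as an edge of length $1$.

The row between circles $m$ and $m+1$ is \emph{ordinary} if $\mathcal P_m\ne\mathcal P_{m+1}$. In such a row put a vertical edge of length $1$ at each endpoint of the coarser partition. Its faces then have four or five sides. In the \emph{special} row between the two copies of $\mathcal P(\lambda_n)$, put a single vertical edge at $0$, of length $T_n$, and call it the $n$th \emph{bridge}. This row has one face, of perimeter $2T_n+4(2^{\lambda_n}-1)\le6T_n$.

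\subsection{The surface}

Let $\Pi_l$ be the part of $\Sigma\cap\{0\le\re z\le l\}$ on or below the hyperbolic geodesic $\sigma$ from $i\pi$ to $l+i\pi$. For each edge of length $l$ take two copies of $\Pi_l$, one for each side, and glue them along $\sigma$ as mirror images. Glue consecutive pieces around each face along their vertical sides by translations. The result is a planar surface $\Omega$ of curvature $-1$. It has one isolated end for each vertex and each face, and one further end.

Each face gives a funnel, with $\ell$ equal to its perimeter. Each vertex gives a cusp, because the horocyclic arcs through the points of a fixed height on the vertical sides match under both kinds of gluing. The faces of ordinary rows have only two isometry types. Each ordinary row therefore carries a function equal to $0$ on its lower edges and $1$ on its upper edges, with a uniform Lipschitz constant. So every path to the last end has infinite length. Thus the metric is complete, and it is the hyperbolic metric of $\Omega$. Part (i) of Lemma~\ref{L: example} will follow from \eqref{E: length}, with $B_n$ corresponding to the $n$th special face.

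The vertical sides of the pieces run into cusps, so their feet belong to $X$. Hence $w\asymp1$ along every edge of length $1$.

Consider a bridge of length $T$. In the coordinate $e^z$, reflection in $\sigma$ is inversion in the circle with diameter $[-e^T,-1]$. It sends $1$ to $-(3e^T+1)/(e^T+3)\in(-3,-1)$. So the mirror image of the left side of $\Pi_T$ lies in $\re z\le\log3$, and symmetrically for the right side. The two pieces of the bridge together therefore contain the rectangle
\begin{equation}\label{E: channel}
\{z\in\Sigma:2<\re z<T-2\}\,.
\end{equation}
Its horizontal sides are disjoint arcs of the ideal boundary of the same funnel. Thus $X$ misses $(2,T-2)$, and $\int w\le6$ along each side of the bridge.

\subsection{The intrinsic filling is not parabolic}

The following estimate is in the spirit of the flow criterion for transience \cite{L}. Let $u$ be smooth with compact support on $\Ohat$. For an arc $J$ of the ideal boundary of a funnel, let $u(J)$ be the mean of $u$ on $J$ with respect to $dx$. An edge $I\in\mathcal P_m$ determines two such arcs, $I^-$ for the face below it and $I^+$ for the face above. Put
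\[ M_m^\pm=\sum_{I\in\mathcal P_m}|I|\,u(I^\pm)\,, \]
where $|I|$ is length in $\mathbb T$. Note that $\sum_I|I|^2\le2\mu_m$.

The two pieces belonging to $I$ form a surface $U_I$ whose isometry type does not depend on $I$. The trace and Poincar\'e inequalities, in a fixed Lipschitz subdomain with $I^+$ and $I^-$ on its boundary, give $|u(I^+)-u(I^-)|^2\lesssim\Dir(u;U_I)$. Hence
\begin{equation}\label{E: across circle}
|M_m^+-M_m^-|^2\lesssim\mu_m\sum_{I\in\mathcal P_m}\Dir(u;U_I)\,.
\end{equation}

Next we show that
\begin{equation}\label{E: across row}
|M_m^+-M_{m+1}^-|^2\lesssim\mu_m\sum_{\Bhat}\Dir(u;\Bhat)\,,
\end{equation}
where the sum is over the discs filling the faces between circles $m$ and $m+1$. Let $\Delta$ denote distance on $\partial\Bhat$ in the metric $w\,dx$. By Douglas's formula and Lemma~\ref{L: welding},
\begin{equation}\label{E: Douglas}
\Dir(u;\Bhat)\gtrsim\iint\frac{|u(x_1)-u(x_2)|^2}{\Delta(x_1,x_2)^2}\,w(x_1)w(x_2)\,dx_1\,dx_2\,.
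\end{equation}
For a face of an ordinary row, it follows that the means over any two sides differ by $\lesssim\Dir(u;\Bhat)^{1/2}$. The face over an interval $I$ of the coarser partition thus contributes $\lesssim|I|\,\Dir(u;\Bhat)^{1/2}$ to $|M_m^+-M_{m+1}^-|$. The Cauchy--Schwarz inequality gives \eqref{E: across row}.

In a special row, write $\lambda=1/\mu_m$. Let $J$ and $J'$ be the arcs of $\partial\Bhat$ lying over one of the intervals $\pm[j/\lambda,(j+1)/\lambda]$, on the lower and upper circles respectively. Each consists of $2^j$ unit edges, and each is separated by $2^j-1$ unit edges from the same side of the bridge. So $\Delta\lesssim2^j$ on $J\times J'$, and this set contributes $\gtrsim|u(J)-u(J')|^2$ to \eqref{E: Douglas}. Summing over the $2\lambda$ intervals, we obtain
\[ |M_m^+-M_{m+1}^-|^2=\lambda^{-2}\Big|\sum\big(u(J)-u(J')\big)\Big|^2\lesssim\lambda^{-1}\Dir(u;\Bhat)\,, \]
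which is again \eqref{E: across row}.

Since $M_m^\pm=0$ for large $m$, \eqref{E: across circle} and \eqref{E: across row} combine to give
\[ |M_0^-|^2\lesssim\Big(\sum_m\mu_m\Big)\Dir(u;\Ohat)\,. \]
By \eqref{E: mesh}, the disc filling the cap has positive capacity in $\Ohat$. So $\Ohat$ is not parabolic, and by Lemma~\ref{L: reduction} the surface $\Omega$ has no intrinsic model.

\subsection{The circle domain}

Use Theorem~\ref{T: HS} to realize $\Omega$ as a circle domain, in which the cap corresponds to $\{|z|\ge1\}$ and the non-isolated component contains $0$. Both horizontal sides of the rectangle \eqref{E: channel} of the $n$th bridge lie on the circle $\partial B_n$. Doubling the rectangle by reflection in this circle gives a ring domain $A_n\subset\Omega\cup B_n$ of modulus $(T_n-4)/2\pi$. These rings are disjoint.

The core curve of $A_n$ crosses the $n$th bridge once and crosses no other edge. So $A_n$ separates $\{|z|\ge1\}$ from $B_{n+1}$ and from the non-isolated component. By Teichm\"uller's modulus theorem, $A_n$ contains an annulus $\{r_n<|z|<r_n'\}$ with $\log(r_n'/r_n)\ge T_n-O(1)$. For large $T_0$ this gives (ii), because $r_n'\le1$. Since $T_n\to\infty$, it also shows that the non-isolated component is $\{0\}$. Lemma~\ref{L: example} is proved.

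\begin{proof}[Proof of Theorem~\ref{T: main}\textup{(b)}]
Choose $\epsilon_k\le1/(4T_0)$ such that $\Phi(\epsilon_k)\ge2^k\Phi_0(\epsilon_k)$ and $h_k=\log(e/\epsilon_k)\ge2^k$. Let the sequence $(T_n)$ consist of blocks, the $k$th of which repeats the value $1/(4\epsilon_k)$ exactly $\lceil2^{-k}h_k\rceil$ times. Then $\sum1/\log T_n\lesssim\sum2^{-k}$, so Lemma~\ref{L: example} applies. By (i) and (ii), the annuli of the $k$th block contribute at least
\[ 2^{-k}h_k\cdot\frac1{8\epsilon_k}\cdot\Phi(\epsilon_k)\ge\frac18 \]
to $\int\Phi(\epsilon_p(t))\,dt/t$ at $p=0$. So this integral diverges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: power}]
For $a\le1$ the condition implies \eqref{E: condition}. For $a>1$, apply Lemma~\ref{L: example} with $T_{n+1}=T_n^a$. If $B_{n+1}$ meets $|z|=t$, then $T_n\le2\log(1/t)$ by (ii), and so $\epsilon(B_{n+1})\ge\frac14(2\log1/t)^{-a}$ by (i). The other components are uniformly separated.
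\end{proof}

\section{Non-isolated discs}\label{S: stratified}

It remains to prove existence in Theorem~\ref{T: stratified}. For the uncountable case we need Theorem~\ref{T: Koebe} in positive genus. We deduce it by finite approximation and reflection, a method familiar in the plane; see for example \cite{HK}.

\begin{lemma}\label{L: genus}
Granting Theorem~\ref{T: Koebe}, every Riemann surface $Y$ of finite genus is conformally equivalent to a circle domain in a compact Riemann surface.
\end{lemma}

\begin{proof}
Planar surfaces embed in $\Chat$, so assume that the genus is positive. Cut $Y$ along an analytic Jordan curve into a compact part and a planar part. By Theorem~\ref{T: Koebe} the planar part is equivalent to $\D\setminus F$, where $F$ is a compact subset of $\{|z|<r\}$ for some $r<1$, whose components are points and round discs. Gluing in $\D$ embeds $Y$ in a compact surface $R$.

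Let $F_n$ be the union of the first $n$ discs of $F$, or of all of them if there are fewer. Theorem~\ref{T: HS} gives a conformal map $f_n$ of $R\setminus F_n$ onto a circle domain in a compact surface $S_n$. Its restriction to $\D\setminus F_n$ lifts to a univalent map into the universal cover of $S_n$, which takes the circles of $\partial F_n$ to circles.

Univalent maps of $\{r<|z|<1\}$ form a compact family modulo M\"obius maps. So we can redefine the lift on $\{|z|>\sqrt r\}$ to obtain a $K$-quasiconformal map of $\Chat\setminus F_n$ onto a circle domain, with $K$ independent of $n$. By repeated reflection, and the removability of the limit set of a Schottky group, this extends to a $K$-quasiconformal homeomorphism of $\Chat$. Using this extension on $F_n$, we extend $f_n$ to a $K$-quasiconformal homeomorphism $R\to S_n$.

Normalized lifts of these homeomorphisms to the universal covers have a convergent subsequence. The limit is quasiconformal and conjugates the deck group of $R$ to a group of conformal automorphisms. It therefore descends to a homeomorphism of $R$ onto a compact Riemann surface, which is conformal on $Y$. It takes each disc of $F$ to a closed geometric disc, because a limit of round discs is round.
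\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{T: stratified}]
Put $\Omega_0=\Omega$ and $\Omega_{\beta+1}=\widehat{\Omega_\beta}$, and take unions at countable limit ordinals. All these surfaces have the genus of $\Omega$. Let $\mathcal E$ be the space of ends of $\Omega$, let $\mathcal E^{(\beta)}$ be its derived sets, and let $\overline\Omega=\Omega\cup\mathcal E$ be the end compactification.

We claim that collapsing each added set to a point defines a proper continuous surjection $\Omega_\beta\to\overline\Omega\setminus\mathcal E^{(\beta)}$. Such a map has connected fibers, so it identifies the ends of $\Omega_\beta$ with $\mathcal E^{(\beta)}$. The claim passes from $\beta$ to $\beta+1$ because we fill precisely the isolated points of $\mathcal E^{(\beta)}$. It passes to a limit ordinal $\beta$ because a compact set disjoint from $\mathcal E^{(\beta)}$ is disjoint from an earlier derived set.

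By the Cantor--Bendixson theorem the process stops at a countable ordinal, with a surface $Y$. If $\mathcal E$ is countable then $Y$ has no ends, and we take $S=Y$. Otherwise we embed $Y$ as a circle domain in a compact surface $S$, by Lemma~\ref{L: genus}. The components of $S\setminus\Omega$ of rank $\beta$ are exactly the sets $B$ added to $\Omega_\beta$, and for these $\Omega_B=\Omega_\beta\cup B$. The components without a rank are those of $S\setminus Y$. So $\Omega$ is a stratified intrinsic circle domain in $S$.
\end{proof}

The same gluing removes the separation hypothesis from Crane's theorem on mixtures of intrinsic and extrinsic circles \cite[\S6]{Cr}. Given any set of isolated ends of a surface of finite genus with at most countably many ends, fill each of them as in Lemma~\ref{L: one end} and apply Theorem~\ref{T: HS} to the result. Both steps have a unique outcome, so the mixed model exists and is unique.

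\end{document}
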